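# The minimax regret of stochastic bandits with delayed, aggregated and anonymous feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-armed stochastic bandit in which rewards arrive after i.i.d. delays of mean at most $d$, and only the total arriving in each round is observed. We prove that the worst-case regret over $T$ rounds is at least of order $\min\{T,\sqrt{KT}+d+Kd/\ln d\}$, even if the delay distribution is known. This answers the lower bound question of Pike-Burke, Agrawal, Szepesvári and Grünewälder, and shows that anonymity makes the cost of delay grow linearly with the number of arms. We also construct policies that attain this order for $K\le e^{\sqrt d}$ when the delay distribution is known, and for $d^{\varepsilon}\le K\le e^{\sqrt d}$ when only $d$ is known. The policies separate overlapping rewards by deconvolution.

## 1 Introduction

In many sequential decision problems the outcome of an action is recorded late, and together with the outcomes of other actions. This paper determines how much regret such feedback causes.

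**Bandits with anonymous delays.** Pike-Burke, Agrawal, Szepesvári and Grünewälder [11] introduced the following model. A learner plays one of $K$ arms in each round. The reward is held back for a random time, and the learner sees only the sum of the rewards released in each round. Given a bound $d$ on the mean delay, their policy has regret $O(\sqrt{KT\ln K}+Kd\ln T)$. They remove the factor $\ln T$ under further assumptions on the delay.

**The lower bound problem.** These rates essentially matched those then known for *labelled* delayed rewards [8], which suggested that anonymity costs nothing. Finding a lower bound was stated as an open problem in [11, Section 2], and Wang, Wang and Huang [15] again noted that none was known. Lower bounds for undelayed bandits do carry over, because a learner can simulate delays itself. The substance of the problem is therefore the delay term. For labelled rewards, Lancewicki, Segal, Koren and Mansour [9] later reduced this term from $Kd$ to $d$. It remained unknown whether the same is possible without labels.

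**Applications.** The model covers advertising, where daily sales are observed but cannot be traced to individual adverts. It also covers treatment planning, where the effects of successive treatments overlap. In both, the question is whether each alternative must be tried for a period comparable with the delay.

**Contribution.** We show that the factor $K$ cannot be removed: the delay term is at least of order $Kd/\ln d$. We also show that the logarithm is real. About $\ln d$ arms can be evaluated per delay period, although their rewards are mixed together. Our upper bounds improve on those of [11] in both terms. They match the lower bound up to a constant factor in the ranges stated in the abstract, and up to a factor $\ln d$ for all parameters.

**Current literature.** Stochastic bandits with rewards spread over several rounds were studied in [6, 15]. Like [11], these papers play each arm for long stretches and treat the overlap between stretches as an error. For adversarial losses with adversarial splitting, Cesa-Bianchi et al. [4] obtained the rate $\sqrt{dKT}$, tight up to a logarithm. Their lower bound pools the feedback of consecutive rounds. Ours also pools rounds, but it must do so with i.i.d. delays and fixed means. The resulting problem resembles adaptive sparse recovery [12], except that the means are bounded and each measurement is a sum of Bernoulli variables.

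Our proofs use several existing techniques.

- Goldenshluger and Koops [7] build kernels that invert the convolution in an infinite-server queue, working with the Laplace transform on a vertical line in its half-plane of convergence. We use this technique in Lemma 2. They assume that the transform has no zeros there and decays polynomially. We replace these assumptions by the restricted invertibility theorem, applied to exponentials as in Bourgain and Tzafriri [3].
- The use of two opposite shifts to cancel first-order terms in Proposition 1 is Pfister's device [10].
- Our index uses a bonus inversely proportional to the sample size, as in [13]. Its analysis follows the pattern of [1].

**Outline.** Section 2 describes the feedback process, and Section 3 formulates the regret problems. The lower bound is stated in Section 4, and the policies and upper bounds in Section 5. The remaining proofs are in Section 6.

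## 2 Properties of the feedback process

Arm $a\in\{1,\dots,K\}$ has a reward distribution on $[0,1]$ with mean $\mu_a$. Put $\mu^*=\max_a\mu_a$ and $\Delta_a=\mu^*-\mu_a$. In round $t=1,\dots,T$ the learner chooses $A_t$ from $X_1,\dots,X_{t-1}$ and its own randomization. A fresh reward $R_t$ is drawn from arm $A_t$, and an independent delay $\tau_t$ is drawn from a distribution $p$ on $\{0,1,\dots\}$. The learner then observes
$$X_t=\sum_{s\le t}R_s\mathbf 1\{s+\tau_s=t\}.$$
Let $\mathcal P(d)$ be the class of delay distributions with mean at most $d$. Let $\mathcal F_s$ be generated by the arms, rewards and delays of the first $s$ rounds. Put $u_s=\mathbb E[R_s\mid\mathcal F_{s-1}]$, and $u_s=0$ for $s\le0$. We assume $p\in\mathcal P(d)$ throughout.

**Blocks.** For an integer $L\ge1$ let $m=\lceil d/L\rceil$. Block $j\ge0$ consists of the rounds $jm+1,\dots,(j+1)m$, and $Y_j$ is the average of $X_t$ over it. Let $q$ be the distribution of $\lfloor(U+\tau)/m\rfloor$, where $U$ is uniform on $\{0,\dots,m-1\}$ and independent of $\tau\sim p$. Let $Q$ be its distribution function. The mean of $q$ is $\mathbb E\tau/m\le L$, so
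$$1-Q(j-1)\le L/j,\qquad j\ge1.\tag{1}$$
If $u_s=v_i$ throughout block $i$ for each $i\le j$, and $v_i=0$ for $i<0$, then
$$\frac1m\sum_{t\in\text{block }j}(p*u)(t)=(q*v)(j).\tag{2}$$

**Windows.** For a window $W=\{t+1,\dots,t+w\}$ put $X(W)=\sum_{s\in W}X_s$ and
$$I_W=\sum_{s\le t}R_s\mathbf 1\{s+\tau_s\in W\},\qquad c_w=\sum_{s=-\infty}^{t}\mathbb P(s+\tau\in W)=\mathbb E\min(\tau,w)\le d.$$
Thus $I_W$ is the inflow from earlier rounds. If arm $a$ is played throughout $W$, then
$$X(W)=w\mu_a+\xi_W+I_W-\mu_ac_w,\tag{3}$$
where $\xi_W=\sum_{s\in W}R_s\mathbf 1\{s+\tau_s\in W\}-\mu_a(w-c_w)$. Given $\mathcal F_t$, the variable $\xi_W$ is a sum of $w$ independent centred variables, each with range at most one.

**Groups.** For a suitable delay distribution, almost all rewards can be regarded as passing through a sparse set of collection times.

**Lemma 1.** *For all sufficiently large $d$ there are $p_0\in\mathcal P(d)$ and an integer $m_0$, with $d/(40\ln d)\le m_0\le d$, that have the following property. For each $s$, a delay $\tau_s\sim p_0$ can be coupled with a label $J_s\in\{j\in m_0\mathbb Z:j\ge s\}\cup\{*\}$ so that:*

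*(a) $\mathbb P(J_s=*)\le1/d$;*

*(b) given $J_s=j\ne*$, the variable $s+\tau_s-j$ is nonnegative, and its distribution does not depend on $s$ or $j$.*

## 3 Regret problems, notation and auxiliary facts

### 3.1 Formulation of the regret problems

The regret of a policy is $\mathrm{Reg}=\mathbb E\sum_{t\le T}\Delta_{A_t}$. Policies know $K\ge2$, $T\ge1$ and $d\ge2$. We consider
$$\mathcal R_{\rm known}=\sup_{p\in\mathcal P(d)}\ \inf_{\rm policy}\ \sup_{\rm rewards}\mathrm{Reg},\qquad
\mathcal R_{\rm mean}=\inf_{\rm policy}\ \sup_{p\in\mathcal P(d)}\ \sup_{\rm rewards}\mathrm{Reg}.$$
In the first problem the policy may depend on $p$. The second is the problem of [11]. Clearly $\mathcal R_{\rm known}\le\mathcal R_{\rm mean}$. The rate of interest is
$$\varphi=\min\Big\{T,\ \sqrt{KT}+d+\frac{Kd}{\ln d}\Big\}.$$

### 3.2 General idea for policy construction

We give each arm a single block, of length about $d/L$. By (2), the observed block averages are a noisy convolution of the arm means with $q$. We look for linear combinations of the $Y_j$ that isolate one arm. Such combinations exist if a fixed fraction of the blocks is used, and they amplify the noise by a factor exponential in $L$. Since the noise in $Y_j$ is of order $m^{-1/2}$, we can afford $L$ of order $\ln d$.

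This screening leaves only arms whose means are within $O(1/L)$ of each other. Switching between such arms then causes a bias of order $d/L$ instead of $d$.

### 3.3 Notation and auxiliary facts

The letters $c,C$ denote positive absolute constants that may change from line to line, and $|\cdot|$ is the Euclidean norm. The Laplace transform of a sequence is $\widehat q(z)=\sum_kq(k)e^{-zk}$. We use three published results.

- **(F1)** Let $8$ divide $N$, and let $G$ be a real symmetric $N\times N$ matrix with $0\preceq G\preceq I$ and $\operatorname{tr}G\ge N/2$. Then some principal submatrix of order $N/8$ has all its eigenvalues at least $1/8$. This is [14, Theorem 2] with $\epsilon=1/2$, applied to $G^{1/2}$ and the standard basis.
- **(F2)** If martingale differences are bounded by one in modulus, and their conditional variances sum to at most $v$, then their sum exceeds $x$ in modulus with probability at most $2\exp\{-x^2/(2v+2x/3)\}$ [5].
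- **(F3)** Without delays, the minimax regret over Bernoulli arms is at least $c\min\{T,\sqrt{KT}\}$ [2].

## 4 Lower bound on the regret

We first consider a simpler game. Disjoint nonempty groups of rounds $\mathcal B_1,\dots,\mathcal B_n\subset\{1,\dots,T\}$ are announced before play begins. They may be random, but they are independent of the instance and the rewards. After the last round of a group the learner sees the sum of the rewards in that group. It sees nothing else.

**Proposition 1.** *There is an absolute constant $c_0>0$ such that the following holds. If $\mathbb En\le c_0K$, then every policy in this game has regret at least $T/64$ on some Bernoulli instance in which all arms but one have $\Delta_a\ge1/16$.*

The groups may be arbitrarily large, so the proposition holds however precise the individual sums are. Combining it with Lemma 1 gives our first main result.

**Theorem 1.** *For all $K,T,d$ we have $\mathcal R_{\rm known}\ge c\varphi$. Moreover, for large $d$ and the delay distribution $p_0$, every policy has regret at least $c\min\{T,Kd/\ln d\}$ on some Bernoulli instance in which all arms but one have $\Delta_a\ge1/16$.*

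**Remark 1.** With labelled rewards, the regret on the same instances is $O(K\ln T+d)$, by [9, Theorem 2]. For $K=d$ and $T=d^2$ it is $O(d\ln d)$ with labels, and at least of order $d^2/\ln d$ without them.

**Remark 2.** The distribution $p_0$ is a discretized and truncated normal distribution, bounded by $2d$. The lower bound therefore needs neither heavy tails nor uncertainty about the delays.

## 5 Upper bounds on the regret

### 5.1 Kernel construction

**Lemma 2.** *Let $L\ge1$, and let $N\ge L$ be a multiple of $8$. Let $q$ be any distribution on $\{0,1,\dots\}$ with mean at most $L$. Then there are a set $\mathcal I\subset\{0,\dots,N-1\}$ of size $N/8$ and kernels $\ell_j$, $j\in\mathcal I$, on $\{0,\dots,16N-1\}$ such that*
$$\sum_t\ell_j(t)q(t-i)=\mathbf 1\{i=j\}\quad(i,j\in\mathcal I),\qquad\sum_t|\ell_j(t)|\le4\sqrt N\,e^{15L}.$$

*Proof.* We work on the line $\operatorname{Re}z=\sigma:=L/N\le1$. For a sequence $x$ write $x_\sigma(k)=e^{-\sigma k}x(k)$. The function $f(\zeta)=\sum_kq_\sigma(k)\zeta^k$ is analytic beyond the closed unit disc, and $|f|\le1$ on that disc. Jensen's inequality gives $f(1/2)\ge e^{-(\sigma+\ln2)L}\ge e^{-2L}$.

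The function $\ln|f|$ is subharmonic and nonpositive, and the Poisson kernel at $1/2$ is at least $1/3$. Hence
$$\frac1{2\pi}\int_{-\pi}^{\pi}\ln\frac1{|\widehat q(\sigma+i\theta)|}\,d\theta\le6L.$$
So the symmetric set $E=\{\theta\in[-\pi,\pi]:|\widehat q(\sigma+i\theta)|\ge e^{-12L}\}$ has measure at least $\pi$. Apply (F1) to the matrix $G_{jk}=(2\pi)^{-1}\int_E\cos((j-k)\theta)\,d\theta$, $0\le j,k<N$, and let $\mathcal I$ be the resulting index set. For real $x$ supported on $\mathcal I$, Parseval's identity gives
$$|q_\sigma*x_\sigma|^2\ge e^{-24L}\,x_\sigma^{\top}Gx_\sigma\ge e^{-24L}|x_\sigma|^2/8.$$

The part of $q_\sigma*x_\sigma$ on $t\ge16N$ involves only the values $q_\sigma(k)$ with $k>15N$. These sum to at most $e^{-15L}$, so that part has norm at most $e^{-15L}|x_\sigma|$. Also $q_\sigma*x_\sigma=(q*x)_\sigma$ and $|x_\sigma|\ge e^{-L}|x|$. It follows that
$$\Big(\sum_{t<16N}(q*x)(t)^2\Big)^{1/2}\ge\big(8^{-1/2}e^{-12L}-e^{-15L}\big)e^{-L}|x|\ge e^{-15L}|x|.$$
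Thus the matrix $(q(t-i))_{t<16N,\,i\in\mathcal I}$ has a left inverse of operator norm at most $e^{15L}$. Take its rows as the kernels and apply the Cauchy–Schwarz inequality. ∎

### 5.2 Policy construction

All policies below are stopped at round $T$.

**The index rule.** Its inputs are a set $\mathcal A$ of arms, a starting time $t_0$, an allowance $B\ge0$, and a correction $e_W$ for each window. Put $\beta=\sqrt{T/K}$. Each arm of $\mathcal A$ is played in windows of successive lengths $1,2,4,\dots$. Its index is initially infinite. After it has been played in a window $W$ of length $w$, its index becomes
$$\frac{X(W)+e_W+B+\beta}{w}.$$
From round $t_0+1$ on, the next window always goes to an arm of largest index.

**Screening with known delay distribution.** This procedure is used when $K\le d^{1/10}$. Put $L=\lfloor(\ln d)/300\rfloor$, $N=8\max(K,L)$ and $j_0=2L+1$. Apply Lemma 2 to $q$, and give the arms distinct positions $i_a\in\mathcal I$. In blocks $0,\dots,j_0+16N-1$ play arm $1$, except that arm $a$ is played in block $j_0+i_a$. Set $\bar\mu=Y_{2L}/Q(2L)$ and
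$$\tilde\mu_a=\bar\mu+\sum_t\ell_{i_a}(t)\big[Y_{j_0+t}-\bar\mu\,Q(j_0+t)\big].$$

**Screening with unknown delay distribution.** This procedure is used when $K\ge\ln^2d$. Put
$$N=8\big\lfloor(K\wedge d)^{1/30}/8\big\rfloor,\qquad L=\lfloor(\ln N)/60\rfloor,\qquad H=N^2.$$
It first estimates $q$ and then tests the arms.

*Calibration.* Split the arms into $n=\lceil K/H\rceil$ nonempty sets of size at most $H$. In blocks $0,\dots,(n+1)H-1$ play arm $1$, with one exception. In each round of block $iH$, $1\le i\le n$, play a fresh uniformly random arm from the $i$th set. For $0\le k<16N$ define, with $Y_{-1}=0$,
$$D_0(k)=Y_k-Y_{k-1},\qquad D_i(k)=Y_{iH+k}-Y_{H-1}\ \ (i\ge1),\qquad\tilde\kappa_i=\sum_{k<16N}D_i(k).$$
Let $i^*$ maximize $|\tilde\kappa_i|$ over $0\le i\le n$. Call the outcome *null* if $|\tilde\kappa_{i^*}|\le2N^{-3}$. Otherwise choose a distribution $\tilde q$ with mean at most $L$ such that
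$$\sum_{k<16N}\big|\tilde q(k)-D_{i^*}(k)/\tilde\kappa_{i^*}\big|\le136L/N.\tag{4}$$
If there is no such distribution, or the outcome is null, let $\tilde q$ be the point mass at zero.

*Testing.* Apply Lemma 2 to $\tilde q$. Play $\lceil8K/N\rceil$ frames of $17N$ blocks each. Assign every arm to one frame, giving the arms of a frame distinct positions $i_a\in\mathcal I$. In a frame that begins at block $j_0-N$, play its arm $a$ in block $j_0+i_a$, and play arm $1$ in all other blocks. Set $\bar\mu=Y_{H-1}$ and
$$\tilde\mu_a=\bar\mu+\sum_t\ell_{i_a}(t)\,[Y_{j_0+t}-\bar\mu].$$
After a null outcome, set all $\tilde\mu_a=0$ instead.

**The full policy.** Run one of the screening procedures, and let $t_1$ be its deterministic length in rounds. Keep the arms
$$\mathcal A=\{a:\tilde\mu_a\ge\max_{a'}\tilde\mu_{a'}-2/L\}.$$
Play any one of them for $Lt_1$ rounds. Then run the index rule with $t_0=(L+1)t_1$ and $B=7d/L$. For a window $W$ of arm $a$, use the correction
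$$e_W=\tilde\mu_a\sum_{s\in W}\mathbb P(\tau\ge s)\qquad\text{or}\qquad e_W=\sum_{s\in W}\frac ds$$
after the first or the second screening procedure, respectively. The correction compensates for the fact that no rewards are in transit at time zero.

### 5.3 Regret bounds

**Theorem 2.** *For all $K,T,d$ we have $\mathcal R_{\rm mean}\le C(\sqrt{KT}+Kd)$.*

**Theorem 3.** *Let $K\le e^{\sqrt d}$. Then:*

*(a) $\mathcal R_{\rm known}\le C\big(\sqrt{KT}+d+Kd/\ln d\big)$;*

*(b) if $K\ge\ln^2d$, then $\mathcal R_{\rm mean}\le C\big(\sqrt{KT}+Kd/\ln(K\wedge d)\big)$.*

Since the regret never exceeds $T$, Theorems 1–3 give the following.

**Corollary 1.** *If $K\le e^{\sqrt d}$, then $c\varphi\le\mathcal R_{\rm known}\le C\varphi$. If in addition $K\ge d^\varepsilon$ for some $\varepsilon>0$, then $c\varphi\le\mathcal R_{\rm mean}\le C_\varepsilon\varphi$. For all parameters, both quantities lie between $c\varphi$ and $C\varphi\ln d$.*

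**Remark 3.** We do not determine the exact order when $K>e^{\sqrt d}$, or for $\mathcal R_{\rm mean}$ when $K=d^{o(1)}$. The remaining gap is at most a factor $\ln d$, which in the first case is at most $2\ln\ln K$. The constants in Theorem 3 are very large, so its policies identify the rate but are not intended for practical use.

## 6 Proofs

### 6.1 Proof of Lemma 1

Let $D=\lfloor d/2\rfloor$, $m_0=\lfloor D/(8\ln d)\rfloor$ and $V=m_0D$. Define
$$p_0(k)=Z^{-1}e^{-(k-2D)^2/(4V)},\qquad0\le k\le4D,$$
where $Z\ge1$ is the normalizing constant. The mean of $p_0$ is $2D\le d$. Put $g(x)=e^{-(x-D)^2/(2V)}$ and $g_0=g\mathbf 1_{[0,2D]}$. Then
$$\sum_{j\in m_0\mathbb Z}g(j-s)g(t-j)=e^{-(t-s-2D)^2/(4V)}\,\vartheta\Big(\frac{s+t}2\Big),\qquad\vartheta(x):=\sum_{j\in m_0\mathbb Z}e^{-(j-x)^2/V}.\tag{5}$$
By Poisson summation,
$$\vartheta(x)=\frac{\sqrt{\pi V}}{m_0}\Big[1+2\sum_{k\ge1}e^{-\pi^2k^2D/m_0}\cos(2\pi kx/m_0)\Big].$$
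Since $D/m_0\ge8\ln d$, we have $(1-d^{-2})\vartheta(0)\le\vartheta(x)\le\vartheta(0)$. Also $\vartheta(0)\ge1$.

For $j\in m_0\mathbb Z$ put $\phi_s(j,t)=g_0(j-s)g_0(t-j)/(Z\vartheta(0))$. By (5), $\sum_j\phi_s(j,t)\le p_0(t-s)$. We may therefore set $\mathbb P(J_s=j,\ s+\tau_s=t)=\phi_s(j,t)$ and give the remaining mass the label $*$. Property (b) follows from the product form of $\phi_s$.

With $g$ in place of $g_0$, the total mass of $\phi_s$ would be at least $1-d^{-2}$. Truncation removes at most
$$2\sum_{x\in\mathbb Z}g(x)\sum_{x\in\mathbb Z}(g-g_0)(x)\le Cd^2e^{-D^2/(2V)}\le Cd^{-2}.$$
This proves (a) for large $d$. ∎

### 6.2 Auxiliary results

For $x\in[0,1]^k$ let $P_x$ be the distribution of a sum of independent Bernoulli variables with means $x_1,\dots,x_k$. The next lemma says that a perturbation of $x$ which preserves $\sum_sx_s$ has an effect bounded independently of $k$.

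**Lemma 3.** *For each $x\in[1/4,3/4]^k$ there is a function $M_x\ge0$ on $\{0,\dots,k\}$ with $\sum_lP_x(l)M_x(l)\le C$ and the following property. If $\sum_s\eta_s=0$ and $x\pm\eta\in[1/4,3/4]^k$, then for every $l$,*
$$\sqrt{P_{x+\eta}(l)P_{x-\eta}(l)}\ge P_x(l)\big[1-M_x(l)\,|\eta|^2/k\big].$$

*Proof.* We may assume $k\ge2$. With $\omega=z-1$ and $f_s=1+x_s\omega$, the generating function of $P_x$ is $\Phi=\prod_sf_s$. Superscripts will indicate omitted factors. Let $\nabla$ be the difference operator that corresponds to multiplication by $\omega$, and put $\lambda=\sum_sx_s$.

1°. *The second derivative.* Since $\sum_s\eta_s=0$, we have $\sum_s\eta_s/f_s=-\omega\sum_s\eta_sx_s/f_s$. Substituting this in $\partial_\eta^2\Phi=\omega^2\Phi\,[(\sum_s\eta_s/f_s)^2-\sum_s\eta_s^2/f_s^2]$ gives
$$\partial_\eta^2\Phi=\omega^4\sum_{s\ne t}\eta_s\eta_tx_sx_t\Phi^{(s,t)}+\omega^2\sum_s\eta_s^2(\omega x_s-1)\Phi^{(s)}.\tag{6}$$
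Let $\psi$ be any of the functions $\Phi^{(s)}$, $\Phi^{(s,t)}$. On the circle $z=e^{y+i\theta}$, where $y=\pm k^{-1/2}$ and $|\theta|\le\pi$, we have
$$|\psi(z)|\le C\psi(e^y)e^{-ck\theta^2}\le Ce^{y\lambda}e^{-ck\theta^2},\qquad|\omega|\le C(k^{-1/2}+|\theta|).$$
Here the first inequality holds because the exponentially tilted means stay away from $0$ and $1$, and the second is Hoeffding's lemma. Give $y$ the sign of $l-\lambda$. By Cauchy's formula, for $2\le r\le4$ the coefficient of $z^l$ in $\omega^r\psi$ has modulus at most $Ck^{-(r+1)/2}e^{-|l-\lambda|/\sqrt k}$.

The same argument applies at every point of the segment $[x-\eta,x+\eta]$, on which $\lambda$ is constant. Since $(\sum_s|\eta_s|)^2\le k|\eta|^2$, formula (6) shows that on this segment
$$|\partial_\eta^2P(l)|\le\Lambda(l)\,|\eta|^2/k,\qquad\Lambda(l):=Ck^{-1/2}e^{-|l-\lambda|/\sqrt k}.$$
Note that $\sum_l\Lambda(l)\le C$.

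2°. *The first derivative.* We have $(\partial_s-\partial_t)\Phi=(x_t-x_s)\omega^2\Phi^{(s,t)}$ and $\partial_\eta=k^{-1}\sum_{s\ne t}\eta_s(\partial_s-\partial_t)$. By the Cauchy–Schwarz inequality,
$$(\partial_\eta P_x(l))^2\le\Theta(l)\,|\eta|^2/k,\qquad\Theta(l):=\sum_{s\ne t}\big(\nabla^2P_x^{(s,t)}(l)\big)^2.$$
Let $b_n$ be the binomial distribution with parameters $n$ and $1/2$. Each $\mathrm{Ber}(x_s)$ is an equal mixture of $\mathrm{Ber}(1/2)$ and $\mathrm{Ber}(2x_s-1/2)$. Hence $P_x\ge\frac14P_x^{(s,t)}*b_2$, and $P_x^{(s,t)}$ is a mixture of translates of $b_n$ with $n\sim b_{k-2}$.

Consider $n+2$ fair coins with signs $\epsilon_i=\pm1$. Then $\nabla^2b_n(l)/b_{n+2}(l)=4\,\mathbb E[\epsilon_1\epsilon_2\mid l\text{ heads}]$. This conditional expectation equals the average of the $\binom{n+2}2$ orthonormal variables $\epsilon_i\epsilon_j$, $i<j$. Therefore $\sum_l(\nabla^2b_n)^2/b_{n+2}=32/((n+1)(n+2))$. Joint convexity of $(a,b)\mapsto a^2/b$ now gives
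$$\sum_l\frac{\Theta(l)}{P_x(l)}\le128\,k(k-1)\,\mathbb E\frac1{(n+1)(n+2)}\le512.$$

3°. Put $M_x=\Lambda/P_x+\Theta/P_x^2$. By the first two steps, $\sum_lP_xM_x\le C$. Taylor's formula gives $P_{x\pm\eta}\ge P_x(1\pm\chi-\zeta)$, where $\chi=\partial_\eta P_x/P_x$ and $\zeta=\Lambda|\eta|^2/(2kP_x)$. Moreover $2\zeta+\chi^2\le M_x|\eta|^2/k$.

If $2\zeta+\chi^2\ge1$, there is nothing to prove. Otherwise both factors $1\pm\chi-\zeta$ are positive, and their product is at least $1-2\zeta-\chi^2\in(0,1]$. Such a number does not exceed its square root. ∎

The second auxiliary result concerns the index rule. For a window $W$ of length $w$ given to arm $a$, define its bias by $\theta_W=I_W+e_W-\mu_ac_w$.

**Lemma 4.** *Let $T\ge K$, and fix an optimal arm $a^*$. Let $\Omega$ be an event on which $a^*\in\mathcal A$ and $\theta_W\ge-B$ for every completed window. Then*
$$\mathbb E\Big[\mathbf 1_\Omega\sum_{t_0<t\le T}\Delta_{A_t}\Big]\le C\sqrt{KT}+4KB+4\,\mathbb E\Big[\mathbf 1_\Omega\sum_a\max_{W\text{ of }a}\theta_W^+\Big],$$
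*where the maximum is over completed windows, and is zero if there are none.*

*Proof.* For $w=1,2,4,\dots$ let $\xi_{a,w}$ be the variable $\xi_W$ for the window of length $w$ of arm $a$. Set it to zero if that window is not completed. A window starts at a stopping time, and whether it will be completed is known at that time. Hence $\mathbb E\xi_{a,w}^2\le w$ and $\mathbb E\xi_{a,w}^4\le w^2$. Put
$$\Gamma=\max_w\frac{(-\xi_{a^*,w}-\beta)^+}{w},\qquad V_a=\max_w\,(\xi_{a,w}-w/\beta)^+.$$
We use $(|\xi|-x)^+\le\min\{|\xi|,\xi^4/x^3\}$ and sum over powers of two. This gives
$$\mathbb E\Gamma\le\sum_{w\le\beta^2}\frac w{\beta^3}+\sum_{w>\beta^2}\frac1{\sqrt w}\le\frac C\beta,\qquad
\mathbb EV_a\le\sum_{w\le\beta^2}\sqrt w+\sum_{w>\beta^2}\frac{\beta^3}w\le C\beta.$$

By (3), the index computed from $W$ equals $\mu_a+(\xi_W+\theta_W+B+\beta)/w$. So on $\Omega$ the index of $a^*$ is always at least $\mu^*-\Gamma$.

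Suppose that arm $a$ starts at least two windows. Let $W$, of length $w$, be its last but one. The number $T_a$ of its plays after $t_0$ satisfies $w\le T_a\le4w$. The arm had the largest index when its last window began, so
$$w\Delta_a\le w(\Gamma+1/\beta)+V_a+\theta_W^++B+\beta.$$
Hence $T_a\Delta_a\le4[T_a(\Gamma+1/\beta)+V_a+\theta_W^++B+\beta]$. Any other arm contributes at most one. Sum over the arms, and use $\sum_aT_a\le T$ and $K\le K\beta=T/\beta=\sqrt{KT}$. ∎

### 6.3 Proof of Proposition 1

1°. *The prior.* Put $r=1/16$ and $\alpha(x)=\pi(x-1/2)/(2r)$. Let $\nu$ be the density proportional to $\cos^4\alpha(x)$ on $|x-1/2|<r$, and put $\rho(\mu)=\prod_b\nu(\mu_b)$. For $x\sim\nu$ we have $\mathbb E\cos^{-4}\alpha(x)=8/3$. For $|x-1/2|<r$ and all real $h$,
$$\sqrt{\nu(x+h)\nu(x-h)}\ge\nu(x)\Big[1-\frac{2h'^2}{\cos^2\alpha(x)}\Big],\qquad h':=\frac{\pi h}{2r}.\tag{7}$$
If both points $x\pm h$ lie in the support, this follows from $\cos(\alpha+h')\cos(\alpha-h')=\cos^2\alpha-\sin^2h'$. Otherwise $|h'|\ge\pi/2-|\alpha|\ge\cos\alpha$, and the right-hand side is negative.

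The hard instance is obtained by drawing $\mu\sim\rho$ and adding $3r$ to a uniformly chosen coordinate. All other arms then have gap at least $r$.

2°. *The transcript.* Condition on the groups and on the learner's randomization. Order the groups by their last rounds, and let $y=(y_1,\dots,y_n)$ be the observed sums. All actions are functions of $y$, and the actions in $\mathcal B_j$ depend only on $y_1,\dots,y_{j-1}$. Since the groups are disjoint, the probability of $y$ under the means $\mu$ is
$$F_y(\mu)=\prod_jP_{x^j}(y_j),\qquad x^j=(\mu_{A_s(y)})_{s\in\mathcal B_j}.$$
With $e_a$ the $a$th unit vector, define
$$P_0(y)=\int\rho(\mu)F_y(\mu)\,d\mu,\qquad P_a^\pm(y)=\int\rho(\mu)F_y(\mu\pm3re_a)\,d\mu.$$
Let $\mathbb E_0$ denote expectation under the joint distribution $\rho(\mu)F_y(\mu)$.

3°. *Moving the shift into the prior.* Fix $y$. For each group, form the vector in $\mathbb R^K$ that counts the plays of each arm in that group. Let $\Pi=\Pi(y)$ be the orthogonal projection onto the span of these $n$ vectors. Put
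$$h^a=3r\,\Pi e_a,\qquad\eta^a=3r\,(I-\Pi)e_a.$$
Then $\sum_{s\in\mathcal B_j}\eta^a_{A_s}=0$ for every $j$. Also $\mu\pm\eta^a\in[1/4,3/4]^K$ whenever $\rho(\mu)>0$. A translation of the integration variable gives
$$P_a^\pm(y)=\int\rho(\mu\mp h^a)F_y(\mu\pm\eta^a)\,d\mu.$$

Apply the Cauchy–Schwarz inequality to these two integrals. Then apply (7) to each factor of $\rho$, and Lemma 3 to each factor of $F_y$. Since $\prod_i(1-z_i)^+\ge1-\sum_iz_i$ for $z_i\ge0$, we obtain
$$G_a(y):=\sqrt{P_a^+(y)P_a^-(y)}\ge\int\rho(\mu)F_y(\mu)\,[1-\Psi_a(\mu,y)]\,d\mu,\tag{8}$$
where
$$\Psi_a=C\sum_b\frac{(h_b^a)^2}{\cos^2\alpha(\mu_b)}+\sum_j\frac{M_{x^j}(y_j)}{|\mathcal B_j|}\sum_{s\in\mathcal B_j}(\eta^a_{A_s})^2.$$

4°. *Averaging over the arms.* For each $b$ we have $\sum_a(h^a_b)^2\le\Pi_{bb}$ and $\sum_a(\eta^a_b)^2\le1$. Moreover $\sum_b\Pi_{bb}^2\le\operatorname{tr}\Pi\le n$. Therefore
$$\sum_a\Psi_a\le C\sqrt n\Big(\sum_b\cos^{-4}\alpha(\mu_b)\Big)^{1/2}+\sum_jM_{x^j}(y_j).$$
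Given $\mu$ and $y_1,\dots,y_{j-1}$, the sum $y_j$ has distribution $P_{x^j}$. So $\mathbb E_0M_{x^j}(y_j)\le C$. Writing $\varepsilon_a=\mathbb E_0\Psi_a$, we conclude that
$$\bar\varepsilon:=\frac1K\sum_a\varepsilon_a\le C\big(\sqrt{n/K}+n/K\big).\tag{9}$$

5°. *The regret.* By (8), $\sum_y(P_0-G_a)^+\le\varepsilon_a$ and $\sum_yG_a\ge1-\varepsilon_a$. The second inequality gives $\sum_y(\sqrt{P_a^+}-\sqrt{P_a^-})^2\le2\varepsilon_a$, and hence $\sum_y|G_a-P_a^+|\le\sqrt{2\varepsilon_a}$. So the total variation distance between $P_0$ and $P_a^+$ is at most $\varepsilon_a+\sqrt{2\varepsilon_a}$.

The number of plays of arm $a$ is a function of $y$ with values in $[0,T]$, and these numbers sum to $T$. The Bayes regret is therefore at least
$$rT\big(1-1/K-\bar\varepsilon-\sqrt{2\bar\varepsilon}\big).$$
The bound on $\bar\varepsilon+\sqrt{2\bar\varepsilon}$ given by (9) is increasing and concave in $n$. By Jensen's inequality, its expectation is at most $1/4$ if $\mathbb En\le c_0K$ and $c_0$ is small enough. Since $K\ge2$, the Bayes regret is then at least $rT/4=T/64$. ∎

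### 6.4 Proof of Theorem 1

Let $d$ be large, and let the delays have distribution $p_0$. Put $T'=\min\{T,\lfloor c_0Km_0/2\rfloor\}$. It suffices to bound the regret of the first $T'$ rounds.

Draw the labels of Lemma 1 independently for these rounds, and reveal them in advance. For each $j\in m_0\mathbb Z\cap[1,T']$, the rounds with label $j$ form a group, if there are any. Each round with label $*$ forms a group by itself. Rewards with labels $j>T'$ arrive too late to be observed. The expected number of groups is at most $T'/m_0+T'/d\le c_0K$.

For Bernoulli rewards, a learner who sees the group sums can simulate the process $X$ exactly. The sum $y$ of the group with label $j$ is available by the end of round $j$. The learner then draws $y$ independent arrival times, all at least $j$, from the distribution in Lemma 1(b). For a round $s$ with label $*$, it draws the delay from its conditional distribution given that label.

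Every policy for the delayed problem thus yields a policy for the group game with the same regret. By Proposition 1, this regret is at least $T'/64\ge c\min\{T,Kd/\ln d\}$ on some instance of the stated kind.

Zero delays and (F3) give $\mathcal R_{\rm known}\ge c\min\{T,\sqrt{KT}\}$. This is at least $c\min\{T,K\}$, so it also covers the term $Kd/\ln d$ when $d$ is bounded. Finally, take the constant delay $\lfloor d\rfloor$, give one uniformly chosen arm mean one, and give the others mean zero. Nothing is learned during the first $\lfloor d\rfloor$ rounds, so $\mathcal R_{\rm known}\ge\min\{T,d\}/4$. The largest of the three bounds is at least $c\varphi$. ∎

### 6.5 Proof of Theorem 2

If $T<K$, the regret is at most $T\le\sqrt{KT}$. Otherwise run the index rule on all arms, with $t_0=0$, $B=d$ and $e_W=0$. For a window starting after round $t$,
$$-d\le\theta_W\le O_t:=\#\{1\le s\le t:s+\tau_s>t\}.$$
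The variable $O_t$ is a sum of independent indicators with total mean at most $d$, so $\mathbb Ee^{O_t}\le e^{2d}$. Different windows start at different times. With $x=2d+\ln(T/K)$ we get
$$\mathbb E\sum_a\max_{W\text{ of }a}\theta_W^+\le Kx+\sum_{t=0}^{T-1}\mathbb Ee^{O_t-x}\le K(x+1)\le2Kd+C\sqrt{KT}.$$
Lemma 4, with $\Omega$ the whole probability space, completes the proof. ∎

### 6.6 Proof of Theorem 3

Theorem 2 implies both statements if $d$ is bounded or $T\ge Kd^2$, and the case $T<K$ is trivial. So let $d$ exceed a sufficiently large absolute constant, and let $K\le T<Kd^2$. Then $\ln T\le3\sqrt d$.

If $K>d^{1/10}$, part (a) follows from part (b). It therefore suffices to analyse the full policy with the first screening procedure for $K\le d^{1/10}$, and with the second for $K\ge\ln^2d$.

In the first case $L\asymp\ln d$ and $t_1\le C(d+Kd/L)$. In the second case $N$ is large, $L\asymp\ln(K\wedge d)$, and the screening takes between $K$ and $156K$ blocks, so that $Kd/L\le t_1\le CKd/L$. In both cases $L\le\ln d$. We may assume $T>t_1$, since otherwise the regret is at most $t_1$.

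1°. *The good event.* Put $\delta=d^{-1/5}$. Let $\Omega$ be the event that all blocks $j$ and all windows $W=\{t+1,\dots,t+w\}$ contained in $[1,T]$ satisfy
$$\Big|Y_j-\frac1m\sum_{s\in\text{block }j}(p*u)(s)\Big|\le\delta,\qquad\Big|I_W-\sum_{s\le t}u_s\mathbb P(s+\tau\in W)\Big|\le d^{4/5}.\tag{10}$$
For a fixed interval $W'$, the variables $R_s\mathbf 1\{s+\tau_s\in W'\}-u_s\mathbb P(s+\tau\in W')$ are martingale differences bounded by one. Their conditional variances are at most $\mathbb P(s+\tau\in W')$. These sum to at most $m$ for a block, and to at most $c_w\le d$ for an inflow. By (F2) and a union bound,
$$\mathbb P(\Omega^c)\le4T^2\exp\{-d^{3/5}/(3\ln d)\}\le1/T.$$
From now on we work on $\Omega$. By (2), every block of the screening satisfies $|Y_j-(q*v)(j)|\le\delta$. The next two steps show that
$$\max_a|\tilde\mu_a-\mu_a|\le1/L.\tag{11}$$

2°. *Known delay distribution.* By (1), $Q(2L)\ge1/2$, so $|\bar\mu-\mu_1|\le2\delta$. For $0\le t<16N$,
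$$(q*v)(j_0+t)=\mu_1Q(j_0+t)+\sum_a(\mu_a-\mu_1)q(t-i_a).$$
Lemma 2 gives $|\tilde\mu_a-\mu_a|\le2\delta+12\delta\sqrt N\,e^{15L}$. Since $\sqrt N\le3d^{1/20}$ and $e^{15L}\le d^{1/20}$, this is at most $42d^{-1/10}\le1/L$.

3°. *Unknown delay distribution.* Here $\delta\le N^{-6}$ and $16N\le H$. Put $\kappa_0=\mu_1$. For $i\ge1$, let $\kappa_i$ be the average mean of the $i$th set of arms minus $\mu_1$. Put $\kappa=\max_i|\kappa_i|$. The set containing an optimal arm has average mean at least $\mu^*/H$, so $\mu^*\le2H\kappa$.

During calibration,
$$(q*v)(j)=\kappa_0Q(j)+\sum_{i\ge1}\kappa_iq(j-iH).$$
For $i\ge1$, the noiseless value of $D_i(k)$ differs from $\kappa_iq(k)$ by two terms: the change in $\kappa_0Q$ after block $H-1$, and the contribution of the earlier sets. By (1), each is at most $\kappa L/H$ in modulus. For $i=0$ there is no such difference. Hence, using (1) once more, for every $i$,
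$$\sum_{k<16N}|D_i(k)-\kappa_iq(k)|\le\frac{32\kappa L}N+\frac{32}{N^5},\qquad|\tilde\kappa_i-\kappa_i|\le\frac{33\kappa L}N+\frac{32}{N^5}.\tag{12}$$

If $\kappa<N^{-3}$, then (12) forces a null outcome. If $\kappa\ge N^{-3}$, then both bounds in (12) are at most $34\kappa L/N\le\kappa/2$, and $|\tilde\kappa_{i^*}|\ge\kappa/2$. So a null outcome always implies $\kappa\le4N^{-3}$. In that case $\mu^*\le8/N\le1/L$, and (11) holds.

Suppose that the outcome is not null. Then $\kappa\ge N^{-3}$, and (12) shows that the true $q$ satisfies (4). Consequently $\sum_{k<16N}|\tilde q(k)-q(k)|\le272L/N$.

Consider a frame. Arm $1$ is played in the $N$ blocks before $j_0$. By (1), all earlier blocks together, including those with negative indices, contribute at most $L/N$ in modulus to $(q*v)(j_0+t)-\mu_1$. Also $|\bar\mu-\mu_1|\le L/H+\delta$. Summing over the arms of the frame, we obtain for $0\le t<16N$
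$$\Big|Y_{j_0+t}-\bar\mu-\sum_a(\mu_a-\mu_1)\tilde q(t-i_a)\Big|\le\frac{276L}N.$$
Since $e^{15L}\le N^{1/4}$, Lemma 2 gives
$$|\tilde\mu_a-\mu_a|\le\frac{276L}N\,(1+4N^{3/4})\le\frac1L.$$

4°. *The bias of the indices.* By (11), the set $\mathcal A$ contains every optimal arm, and all its arms have $\Delta_a\le4/L$. The regret up to time $t_0$ is therefore at most $t_1+4t_1$.

Let $W=\{t+1,\dots,t+w\}$, with $t\ge t_0$, be a completed window of arm $a$. By (10), $I_W-\mu_ac_w$ is within $d^{4/5}\le d/L$ of
$$\sum_{s=-\infty}^t(u_s-\mu_a)\,\mathbb P(s+\tau\in W).$$
We split this sum into three ranges.

- The terms with $s\le0$ sum to $-\mu_a\gamma_W$, where $\gamma_W=\sum_{s\in W}\mathbb P(\tau\ge s)\le d$.
- The terms with $1\le s\le t_1$ contribute at most $t_1\mathbb P(\tau>Lt_1)\le d/L$ in modulus.
- For $s>t_1$ we have $|u_s-\mu_a|\le4/L$. These terms contribute at most $4c_w/L\le4d/L$ in modulus.

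Therefore
$$\big|\theta_W-(e_W-\mu_a\gamma_W)\big|\le6d/L.$$

With the first screening procedure, $e_W=\tilde\mu_a\gamma_W$. By (11), $|\theta_W|\le7d/L=B$.

With the second procedure, Markov's inequality gives $e_W\ge\gamma_W$. Hence $-B\le\theta_W\le B+e_W$. The windows are disjoint, $t_0\ge Kd$ and $T<Kd^2$, so
$$\sum_We_W\le d\sum_{t_0<s\le T}\frac1s\le d\ln d\le\frac{Kd}{\ln d}\le\frac{Kd}L.$$

5°. In both cases Lemma 4 applies, and $\sum_a\max_{W\text{ of }a}\theta_W^+\le8Kd/L$ on $\Omega$. Consequently
$$\mathrm{Reg}\le T\,\mathbb P(\Omega^c)+5t_1+C\sqrt{KT}+CKd/L.$$
Substituting the bounds on $t_1$ and $L$ proves (a) and (b). ∎
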